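\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\bfk}{\Bbbk}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\Proj}{\mathrm{Proj}}
\newcommand{\Inj}{\mathrm{Inj}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Vect}{\mathbf{Vec}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\Nak}{\mathbb{N}^{\mathrm{r}}}
\newcommand{\g}{\mathtt{g}}
\newcommand{\Rad}{\mathtt{r}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}

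\title[Serre duals and the Radford formula]{Serre duals and a short proof of the Radford $S^4$-formula for Frobenius tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the categorical Radford $S^4$-formula for Frobenius tensor categories, a theorem of Shibata and Shimizu. By Fitting's lemma, the top of the injective hull of the unit object represents the functor $P \mapsto \Hom(\one,P)^*$ on projective objects. The invertibility of this object, the Radford isomorphism and its monoidality then follow from the uniqueness of representing objects. The proof works over any field and uses no coalgebras, coends or ind-completions. We also check that it produces the same isomorphism as the Nakayama functor does.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We work over an arbitrary field $\bfk$. Radford \cite{Rad76} expressed the fourth power of the antipode of a finite-dimensional Hopf algebra through two distinguished grouplike elements. His formula was carried over to co-Frobenius Hopf algebras by Beattie, Bulacu and Torrecillas \cite{BBT07}, and recently to a large class of AS-Gorenstein Hopf algebras by Wu and Zhu \cite{WZ26}. Etingof, Nikshych and Ostrik \cite{ENO04} found its counterpart for finite tensor categories. Later proofs in the finite setting use dualizability \cite{DSPS20} or the Nakayama functor \cite{FSS20}.

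Now let $\cC$ be a \emph{Frobenius tensor category} \cite{ACE15}, meaning a tensor category whose simple objects have injective hulls. There may be infinitely many simple objects. Shibata and Shimizu \cite{SS23} showed that the coend
\begin{equation}
\label{eq:intro-coend}
\Nak(M) = \int^{V \in \cC} \Hom(M,V)^* \otimes V \quad (M \in \cC),
\end{equation}
formed in the ind-completion of $\cC$, belongs to $\cC$, and that the \emph{modular object} $\g = \Nak(\one)$ is invertible. Their categorical Radford $S^4$-formula \cite[Corollary 5.13]{SS23} is an isomorphism of monoidal functors
\begin{equation}
\label{eq:intro-Radford}
\g^{\vee} \otimes X \otimes \g \cong X^{\vee\vee\vee\vee} \quad (X \in \cC).
\end{equation}

Most of the work in their proof, which is reviewed in \cite{Shi23}, goes into the functor \eqref{eq:intro-coend}. The category $\cC$ is realized as the category of finite-dimensional comodules over a coalgebra $Q$, and the coend is computed by Tannaka reconstruction and the coHom functor. The theory of semiperfect coalgebras shows that the result is finite-dimensional. To see that $\Nak$ is an equivalence, one shows that $Q$ is quasi-co-Frobenius, replaces it by a Morita--Takeuchi equivalent co-Frobenius coalgebra, and uses the Nakayama automorphism of the latter. Finally, \eqref{eq:intro-Radford} comes from a change of variables in the coend.

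In this paper we prove \eqref{eq:intro-Radford} without any of these steps. Call $N$ a \emph{Serre dual} of $M$ if it is equipped with an isomorphism
\begin{equation}
\label{eq:intro-Serre}
\Hom(P,N) \cong \Hom(M,P)^*
\end{equation}
natural in the projective object $P$. Two Serre duals of the same object are canonically isomorphic. The proof consists of three observations.
\begin{enumerate}
\item A simple quotient $\g$ of the injective hull $E$ of $\one$ is a Serre dual of $\one$. Indeed, $\Hom(P,\g)$ and $\Hom(\one,P)^*$ are both the quotient of $\Hom(P,E)$ by the morphisms that have no section.
\item By adjunction, $X \otimes \g$ and $\g \otimes X^{\vee\vee\vee\vee}$ are then Serre duals of $X^{\vee\vee}$. The canonical isomorphism between them is the Radford isomorphism, and uniqueness makes it natural and monoidal.
\item The objects ${}^{\vee}\g \otimes \g$, $\one$ and $\g \otimes \g^{\vee\vee\vee}$ are all Serre duals of $\g^{\vee}$. Hence $\g$ is invertible.
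\end{enumerate}
Apart from the basic rules for dual objects, we need only Fitting's lemma and the Yoneda lemma.

The ingredients have precedents. The idea of obtaining \eqref{eq:intro-Radford} by computing one universal object from the left and from the right is due to Fuchs, Schaumann and Schweigert \cite{FSS20}. Condition \eqref{eq:intro-Serre} is a variant, for single objects, of the Serre functor of Bondal and Kapranov \cite{BK90} (see also \cite{RVdB02}), and Lemmas~\ref{lem:induced} and \ref{lem:twist} adapt familiar properties of such functors. That Nakayama functors satisfy a duality of this kind is classical for finite-dimensional algebras. It is applied to modified traces in \cite{SS21,SW21}, and is deduced from coalgebra theory in the semiperfect case in \cite{Shi23}. The closest relative of observation (1) is the work of Geer, Kujawa and Patureau-Mirand \cite{GKP18}. They build non-degenerate traces on the projective objects of a locally finite \emph{pivotal} category from the socle and the top of one indecomposable projective object. Our contribution is to prove \eqref{eq:intro-Serre} directly for the single object $\one$, with no pivotal structure, and to show that this one case can replace the construction of the Nakayama functor.

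\subsection*{Organization of this paper}

Section~\ref{sec:prelim} contains our conventions and two standard lemmas on projective objects, with proofs. In Section~\ref{sec:Serre}, we prove the uniqueness of Serre duals (Lemma~\ref{lem:induced}) and the one existence result that we need (Lemma~\ref{lem:top}). In Section~\ref{sec:Frobenius}, we deduce the Radford $S^4$-formula (Theorem~\ref{thm:Radford}).

Section~\ref{sec:Nakayama} is not used in that proof. It shows that our object $\g$ and our isomorphism agree with those defined in \cite{SS23} by means of \eqref{eq:intro-coend} (Theorem~\ref{thm:comparison}). The results of \cite{SS23} on general coalgebras are neither used nor reproved here.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Notations}

We write $\Vect$ for the category of vector spaces and $W^*$ for the dual of $W \in \Vect$. An essentially small $\bfk$-linear abelian category $\cA$ is \emph{locally finite} if its objects have finite length and its Hom spaces are finite-dimensional. Its projective and injective objects form the full subcategories $\Proj(\cA)$ and $\Inj(\cA)$. \emph{Fitting's lemma} says that an endomorphism of an indecomposable object of finite length is nilpotent or invertible.

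By a \emph{tensor category} \cite{EGNO15} we mean a locally finite abelian rigid monoidal category with bilinear tensor product whose unit object $\one$ is simple and satisfies $\End(\one) = \bfk$. The left dual of $X$ is $X^{\vee}$, with
\[
\ev_X : X^{\vee} \otimes X \to \one, \qquad \coev_X : \one \to X \otimes X^{\vee}.
\]
The right dual is ${}^{\vee}X$, and the $n$-th iterated left dual is $X^{\vee n}$. We make the usual strictness assumptions, as in \cite[Subsection 5.1]{SS23}. Thus the monoidal structure is strict, the anti-equivalences $(-)^{\vee}$ and ${}^{\vee}(-)$ are inverse to each other, $\one^{\vee} = \one$ with $\ev_{\one} = \coev_{\one} = \id$, and $(X \otimes Y)^{\vee} = Y^{\vee} \otimes X^{\vee}$ with
\begin{equation}
\label{eq:ev-tensor}
\begin{aligned}
\ev_{X \otimes Y} &= \ev_Y \circ (\id \otimes \ev_X \otimes \id), \\
\coev_{X \otimes Y} &= (\id \otimes \coev_Y \otimes \id) \circ \coev_X.
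\end{aligned}
\end{equation}
The dual of a morphism $x : X \to X'$ satisfies
\begin{equation}
\label{eq:ev-dinatural}
\begin{aligned}
\ev_{X'} \circ (\id \otimes x) &= \ev_X \circ (x^{\vee} \otimes \id), \\
(x \otimes \id) \circ \coev_X &= (\id \otimes x^{\vee}) \circ \coev_{X'}.
\end{aligned}
\end{equation}
Every functor of the form $X \otimes (-) \otimes Y$ has a left and a right adjoint of the same form, and so is exact.

\subsection{Basics on projective objects}

The following facts are well known; compare \cite[Propositions 4.2.12 and 6.1.3]{EGNO15}.

\begin{lemma}
\label{lem:proj}
Let $\cC$ be a tensor category. Then $\Proj(\cC) = \Inj(\cC)$, and this class is closed under both dualities and under tensoring with any object on either side. If $\cC$ is Frobenius, then it has enough projective objects.
\end{lemma}

\begin{proof}
The functor $X \otimes (-) \otimes Y$ preserves projective and injective objects, because its adjoints are exact. The dualities exchange projective and injective objects. Every object $Z$ is a retract of $Z \otimes Z^{\vee} \otimes Z$. If $Z$ is injective, then $Z^{\vee}$ is projective, and hence so are $Z \otimes Z^{\vee} \otimes Z$ and $Z$. The converse is symmetric. Finally, an injective hull $\one \to E$ dualizes to an epimorphism $E^{\vee} \to \one$, so each $X$ is a quotient of the projective object $E^{\vee} \otimes X$.
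\end{proof}

\begin{lemma}
\label{lem:extend}
Let $\cA$ be a locally finite abelian category with enough projective objects, and let $F, G : \cA^{\op} \to \Vect$ be linear functors such that $G$ sends cokernels in $\cA$ to kernels. Then every natural transformation $\alpha : F \to G$ defined on $\Proj(\cA)$ extends uniquely to $\cA$.
\end{lemma}

\begin{proof}
For each $V \in \cA$, choose an exact sequence $Q \xrightarrow{q} P \xrightarrow{p} V \to 0$ with $P$ and $Q$ projective. Since $G(p)$ is a kernel of $G(q)$ and $G(q) \alpha_P F(p) = \alpha_Q F(pq) = 0$, there is a unique map $\tilde{\alpha}_V$ with $G(p) \tilde{\alpha}_V = \alpha_P F(p)$. Any extension of $\alpha$ must satisfy this equation, and $\alpha_V$ satisfies it if $V$ is projective.

Given $v : V \to V'$, let $p' : P' \to V'$ be the chosen epimorphism and take $w$ with $p' w = v p$. Then
\[
G(p) G(v) \tilde{\alpha}_{V'} = G(w) \alpha_{P'} F(p') = \alpha_P F(p) F(v) = G(p) \tilde{\alpha}_V F(v).
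\]
Cancelling $G(p)$ shows that $\tilde{\alpha}$ is natural.
\end{proof}

\section{Serre duals in locally finite abelian categories}
\label{sec:Serre}

In this section, $\cA$ is a locally finite abelian category with enough projective objects.

\subsection{Uniqueness of Serre duals}

\begin{definition}
A \emph{Serre dual} of $M \in \cA$ is an object $N \in \cA$ together with non-degenerate bilinear pairings
\[
\langle -,- \rangle : \Hom(P,N) \times \Hom(M,P) \to \bfk \quad (P \in \Proj(\cA))
\]
such that
\begin{equation}
\label{eq:balanced}
\langle f h, u \rangle = \langle f, h u \rangle
\end{equation}
for all $M \xrightarrow{u} P \xrightarrow{h} Q \xrightarrow{f} N$ with $P$ and $Q$ projective.
\end{definition}

Giving such pairings is the same as giving a natural isomorphism \eqref{eq:intro-Serre}.

\begin{lemma}
\label{lem:induced}
Let $N$ and $N'$ be Serre duals of $M$ and $M'$. For each $a : M \to M'$, there is a unique $b : N \to N'$ such that
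\begin{equation}
\label{eq:induced}
\langle b f, u \rangle = \langle f, u a \rangle
\quad (P \in \Proj(\cA),\ f : P \to N,\ u : M' \to P).
\end{equation}
\end{lemma}

\begin{proof}
Through the pairings, $a$ defines a natural transformation $\Hom(-,N) \to \Hom(-,N')$ on $\Proj(\cA)$. By Lemma~\ref{lem:extend} and the Yoneda lemma, it is given by composition with a unique morphism $b$.
\end{proof}

We say that $b$ is \emph{induced} by $a$. By \eqref{eq:induced}, the assignment $a \mapsto b$ respects identities and composition. Hence the morphism induced by $\id_M$ between two Serre duals of $M$ is invertible. We call it the \emph{canonical isomorphism}. A composite of canonical isomorphisms is canonical.

\subsection{The top of an injective hull}

The next lemma is the heart of the proof. A similar nilpotency argument appears in \cite[Section 4]{GKP18}.

\begin{lemma}
\label{lem:top}
Suppose that $\Proj(\cA) = \Inj(\cA)$. Let $S$ be a simple object with $\End(S) = \bfk$, let $\iota : S \to E$ be an injective hull, and let $\pi : E \to T$ be an epimorphism onto a simple object. Then $T$ is a Serre dual of $S$.
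\end{lemma}

\begin{proof}
Every non-zero subobject of $E$ contains the image of $\iota$. Thus $E$ is indecomposable and $\Hom(S,E) = \bfk \iota$. For $P$ projective, define linear maps
\[
\Hom(P,T) \xleftarrow{\ \alpha \ } \Hom(P,E) \xrightarrow{\ \beta \ } \Hom(S,P)^*
\]
by $\alpha(h) = \pi h$ and $h u = \beta(h)(u) \, \iota$. Both are natural in $P$, so it suffices to show that they are surjective and have the same kernel.

The map $\alpha$ is surjective because $P$ is projective. A non-zero $u : S \to P$ is a monomorphism, so $h u = \iota$ for some $h$ by the injectivity of $E$. Hence no non-zero element of the finite-dimensional space $\Hom(S,P)$ is annihilated by the image of $\beta$, and $\beta$ is surjective.

We claim that both kernels consist of the morphisms $h$ without a section. If $h s = \id_E$, then $\pi h s = \pi$ and $h (s \iota) = \iota$, so $\alpha(h)$ and $\beta(h)$ are non-zero. Conversely:
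\begin{itemize}
\item If $\alpha(h) \ne 0$, then $\pi h$ is an epimorphism. Since $E$ is projective, there is $s : E \to P$ with $\pi h s = \pi$.
\item If $\beta(h) \ne 0$, then $h u = \iota$ for some $u$. Since $P$ is injective, there is $s : E \to P$ with $s \iota = u$, and then $h s \iota = \iota$.
\end{itemize}
In either case $h s$ is not nilpotent. By Fitting's lemma it is invertible, so $h$ has a section.
\end{proof}

\section{Applications to Frobenius tensor categories}
\label{sec:Frobenius}

From now on, $\cC$ is a Frobenius tensor category. By Lemma~\ref{lem:proj}, all of Section~\ref{sec:Serre} applies to $\cC$.

\subsection{Serre duals and tensor products}

Fix $X, Y \in \cC$. For $M, N, P \in \cC$, the two adjoints of the functor $X^{\vee} \otimes (-) \otimes Y^{\vee}$ give natural bijections
\begin{align*}
\Hom(P, X \otimes N \otimes Y^{\vee\vee}) &\to \Hom(X^{\vee} \otimes P \otimes Y^{\vee}, N), & f &\mapsto f^{\flat}, \\
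\Hom(X^{\vee\vee} \otimes M \otimes Y, P) &\to \Hom(M, X^{\vee} \otimes P \otimes Y^{\vee}), & u &\mapsto u^{\sharp}.
\end{align*}
Explicitly,
\begin{align*}
f^{\flat} &= (\ev_X \otimes \id_N \otimes \ev_{Y^{\vee}}) \circ (\id_{X^{\vee}} \otimes f \otimes \id_{Y^{\vee}}), \\
u^{\sharp} &= (\id_{X^{\vee}} \otimes u \otimes \id_{Y^{\vee}}) \circ (\coev_{X^{\vee}} \otimes \id_M \otimes \coev_Y).
\end{align*}

\begin{lemma}
\label{lem:twist}
Let $N$ be a Serre dual of $M$.
\begin{enumerate}
\item[\rm (a)] The pairing $\langle f, u \rangle_{X,Y} := \langle f^{\flat}, u^{\sharp} \rangle$ makes $X \otimes N \otimes Y^{\vee\vee}$ a Serre dual of $X^{\vee\vee} \otimes M \otimes Y$. We call it the \emph{$(X,Y)$-twist} of $N$.
\item[\rm (b)] The $(X,Y)$-twist of the $(X',Y')$-twist of $N$ equals the $(X \otimes X', Y' \otimes Y)$-twist of $N$.
\item[\rm (c)] Let $N'$ be a Serre dual of $M'$, and let $b : N \to N'$ be induced by $a : M \to M'$. For all $x : X \to X'$ and $y : Y \to Y'$, the morphism $x \otimes b \otimes y^{\vee\vee}$ between the twists is induced by $x^{\vee\vee} \otimes a \otimes y$.
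\end{enumerate}
\end{lemma}

\begin{proof}
(a) The object $X^{\vee} \otimes P \otimes Y^{\vee}$ is projective whenever $P$ is, and $\flat$ and $\sharp$ are linear bijections natural in $P$.

(b) By \eqref{eq:ev-tensor}, applying $\flat$ for $(X,Y)$ and then for $(X',Y')$ gives $\flat$ for $(X \otimes X', Y' \otimes Y)$. The same holds for $\sharp$.

(c) Let $P$ be projective, $f : P \to X \otimes N \otimes Y^{\vee\vee}$ and $u : (X')^{\vee\vee} \otimes M' \otimes Y' \to P$. Put $h = x^{\vee} \otimes \id_P \otimes y^{\vee}$. By \eqref{eq:ev-dinatural},
\[
\bigl( (x \otimes b \otimes y^{\vee\vee}) f \bigr)^{\flat} = b f^{\flat} h,
\qquad
\bigl( u (x^{\vee\vee} \otimes a \otimes y) \bigr)^{\sharp} = h u^{\sharp} a.
\]
The claim is therefore $\langle b f^{\flat} h, u^{\sharp} \rangle = \langle f^{\flat}, h u^{\sharp} a \rangle$, which holds by \eqref{eq:induced} and \eqref{eq:balanced}.
\end{proof}

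\subsection{The modular object}

\begin{definition}
\label{def:modular}
The \emph{modular object} $\g$ of $\cC$ is a simple quotient of the injective hull of $\one$, regarded as a Serre dual of $\one$ by Lemma~\ref{lem:top}.
\end{definition}

Such a quotient exists because objects have finite length. It is unique up to isomorphism by Lemma~\ref{lem:induced}.

\begin{lemma}
\label{lem:invertible}
The object $\g$ is invertible, that is, $\ev_{\g}$ and $\coev_{\g}$ are isomorphisms.
\end{lemma}

\begin{proof}
If $P$ is projective, then so is ${}^{\vee}P$, and we have natural isomorphisms
\[
\Hom(P,\one) \cong \Hom(\one, {}^{\vee}P) \cong \Hom({}^{\vee}P, \g)^* \cong \Hom(\g^{\vee}, P)^*.
\]
So $\one$ is a Serre dual of $\g^{\vee}$. The $({}^{\vee}\g, \one)$-twist and the $(\one, \g^{\vee})$-twist of $\g$ are also Serre duals of $\g^{\vee}$. Hence
\[
{}^{\vee}\g \otimes \g \cong \one \cong \g \otimes \g^{\vee 3},
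\]
and $\g \otimes (-)$ is an equivalence. The unit and the counit of the adjunction $\g^{\vee} \otimes (-) \dashv \g \otimes (-)$ are therefore invertible. Their components at $\one$ are $\coev_{\g}$ and $\ev_{\g}$.
\end{proof}

\subsection{The Radford $S^4$-formula}

\begin{definition}
\label{def:Radford}
For $X \in \cC$, the $(X,\one)$-twist and the $(\one, X^{\vee\vee})$-twist of $\g$ are both Serre duals of $X^{\vee\vee}$. The \emph{Radford isomorphism}
\[
\Rad_X : X \otimes \g \to \g \otimes X^{\vee 4}
\]
is the canonical isomorphism between them.
\end{definition}

By Lemma~\ref{lem:invertible}, $\g^{\vee} \otimes (-) \otimes \g$ is a strong monoidal functor. Its structure isomorphisms are $\ev_{\g} : \g^{\vee} \otimes \g \to \one$ and
\[
J_{X,Y} = \id_{\g^{\vee} \otimes X} \otimes \coev_{\g} \otimes \id_{Y \otimes \g}.
\]

\begin{theorem}[{\cite[Corollary 5.13]{SS23}}]
\label{thm:Radford}
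Let $\cC$ be a Frobenius tensor category over a field $\bfk$. Its modular object $\g$ is invertible. The Radford isomorphism is natural, and it satisfies $\Rad_{\one} = \id_{\g}$ and
\begin{equation}
\label{eq:multiplicative}
\Rad_{X \otimes Y} = (\Rad_X \otimes \id_{Y^{\vee 4}}) \circ (\id_X \otimes \Rad_Y) \quad (X, Y \in \cC).
\end{equation}
Consequently,
\[
\theta_X := (\ev_{\g} \otimes \id_{X^{\vee 4}}) \circ (\id_{\g^{\vee}} \otimes \Rad_X) : \g^{\vee} \otimes X \otimes \g \to X^{\vee 4}
\]
is an isomorphism of monoidal functors.
\end{theorem}

\begin{proof}
Invertibility is Lemma~\ref{lem:invertible}, and $\Rad_{\one} = \id_{\g}$ holds by definition. For $x : X \to X'$, both $\Rad_{X'} \circ (x \otimes \id_{\g})$ and $(\id_{\g} \otimes x^{\vee 4}) \circ \Rad_X$ are induced by $x^{\vee\vee}$, by Lemma~\ref{lem:twist}(c). They are therefore equal, and $\Rad$ is natural.

Next, consider
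\[
X \otimes Y \otimes \g
\xrightarrow{\ \id \otimes \Rad_Y \ } X \otimes \g \otimes Y^{\vee 4}
\xrightarrow{\ \Rad_X \otimes \id \ } \g \otimes X^{\vee 4} \otimes Y^{\vee 4}.
\]
We regard the three objects as the twists of $\g$ by $(X \otimes Y, \one)$, $(X, Y^{\vee\vee})$ and $(\one, X^{\vee\vee} \otimes Y^{\vee\vee})$. All three are Serre duals of $X^{\vee\vee} \otimes Y^{\vee\vee}$. The first arrow is obtained from $\Rad_Y$ by the $(X,\one)$-twist, and the second from $\Rad_X$ by the $(\one, Y^{\vee\vee})$-twist. By Lemma~\ref{lem:twist}(b) and (c), both are canonical. So their composite is canonical, which is \eqref{eq:multiplicative}.

Finally, $\theta$ is a natural isomorphism with $\theta_{\one} = \ev_{\g}$. The duality axiom for $\g$ gives $(\id_{\g} \otimes \theta_Y) \circ (\coev_{\g} \otimes \id_{Y \otimes \g}) = \Rad_Y$. Hence
\[
(\theta_X \otimes \theta_Y) \circ J_{X,Y}
= (\theta_X \otimes \id_{Y^{\vee 4}}) \circ (\id_{\g^{\vee} \otimes X} \otimes \Rad_Y)
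= \theta_{X \otimes Y},
\]
where the last equality follows from \eqref{eq:multiplicative}.
\end{proof}

\section{Relation with the Nakayama functor}
\label{sec:Nakayama}

It remains to check that Definitions~\ref{def:modular} and \ref{def:Radford} agree with the definitions of \cite{SS23}. We use only the definitions of that paper, and none of its existence results.

\subsection{Serre duals as coends}

Let $N$ be a Serre dual of $M$. By Lemma~\ref{lem:extend}, there is a unique natural transformation
\[
j_V : \Hom(M,V)^* \to \Hom(V,N) \quad (V \in \cC)
\]
such that $\langle j_P(\xi), u \rangle = \xi(u)$ whenever $P$ is projective. Let $\Ind(\cC)$ denote the ind-completion of $\cC$.

\begin{lemma}
\label{lem:coend}
The morphisms $\Hom(M,V)^* \otimes V \to N$ corresponding to $j$ exhibit $N$ as the coend \eqref{eq:intro-coend} in $\Ind(\cC)$.
\end{lemma}

\begin{proof}
For $Z \in \Ind(\cC)$, let $G$ be the restriction of $\Hom_{\Ind(\cC)}(-,Z)$ to $\cC$. It is a filtered colimit of representable functors, so it sends cokernels to kernels. A dinatural family $\Hom(M,V)^* \otimes V \to Z$ is the same as a natural transformation $\Hom(M,-)^* \to G$. Since $j$ is invertible on $\Proj(\cC)$, Lemma~\ref{lem:extend} shows that composition with $j$ is a bijection
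\[
\Hom_{\Ind(\cC)}(N,Z) \cong \Nat(\Hom(-,N), G) \to \Nat(\Hom(M,-)^*, G).
\]
This is the required universal property.
\end{proof}

Every $M \in \cC$ has a Serre dual, namely the $(\one,M)$-twist of $\g$. Thus $\Nak(M)$ exists, lies in $\cC$, and is a Serre dual of $M$ whose universal dinatural family is given by $j$. For $a : M \to M'$, the morphism $\Nak(a)$ is characterized by
\[
\Nak(a) \circ j_V(\xi) = j_V\bigl(u \mapsto \xi(u a)\bigr).
\]
For projective $V$ this is \eqref{eq:induced}, so $\Nak(a)$ is the morphism induced by $a$.

\subsection{Comparison of the Radford isomorphisms}

Fix $X, Y \in \cC$ and put $F = X \otimes (-) \otimes Y^{\vee\vee}$. Let
\[
\varepsilon_V = (\id_{F(V)})^{\flat} : X^{\vee} \otimes F(V) \otimes Y^{\vee} \to V
\]
be the counit of the adjunction. The change of variables in the coend used in \cite[Theorems 4.7 and 5.9]{SS23} is the morphism
\[
\phi_{X,M,Y} : X \otimes \Nak(M) \otimes Y^{\vee\vee} \to \Nak(X^{\vee\vee} \otimes M \otimes Y)
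\]
determined by
\begin{equation}
\label{eq:phi}
\phi_{X,M,Y} \circ F(j_V(\xi)) = j_{F(V)}\bigl( u \mapsto \xi(\varepsilon_V u^{\sharp}) \bigr)
\end{equation}
for $V \in \cC$ and $\xi \in \Hom(M,V)^*$. Here $u$ runs over $\Hom(X^{\vee\vee} \otimes M \otimes Y, F(V))$. For $M = Y = \one$, this equation is displayed as a diagram after \cite[Theorem 5.9]{SS23}. The Radford isomorphism of \cite[Definition 5.12]{SS23} is
\begin{equation}
\label{eq:SS-Radford}
(\phi_{\one,\one,X^{\vee\vee}})^{-1} \circ \phi_{X,\one,\one} : X \otimes \Nak(\one) \to \Nak(\one) \otimes X^{\vee 4}.
\end{equation}

\begin{theorem}
\label{thm:comparison}
For a Frobenius tensor category $\cC$, the following hold.
\begin{enumerate}
\item[\rm (a)] There is an isomorphism of functors $\Nak \cong \g \otimes (-)^{\vee\vee}$. In particular, $\Nak$ is an autoequivalence of $\cC$ and $\Nak(\one) \cong \g$.
\item[\rm (b)] The morphism $\phi_{X,M,Y}$ is the canonical isomorphism from the $(X,Y)$-twist of $\Nak(M)$ to $\Nak(X^{\vee\vee} \otimes M \otimes Y)$.
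\item[\rm (c)] Under the canonical isomorphism $\Nak(\one) \cong \g$, the morphism \eqref{eq:SS-Radford} is $\Rad_X$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The canonical isomorphisms $\Nak(M) \cong \g \otimes M^{\vee\vee}$ are natural in $M$, since both $\Nak(a)$ and $\id_{\g} \otimes a^{\vee\vee}$ are induced by $a$. Now use Lemma~\ref{lem:invertible}.

(b) Let $c$ be the canonical isomorphism. Choose an epimorphism $f : P \to \Nak(M)$ with $P$ projective. Then $f = j_P(\langle f, - \rangle)$ and $F(f)^{\flat} = f \varepsilon_P$. By \eqref{eq:phi} and \eqref{eq:balanced},
\[
\langle \phi_{X,M,Y} F(f), u \rangle
= \langle f, \varepsilon_P u^{\sharp} \rangle
= \langle F(f)^{\flat}, u^{\sharp} \rangle
= \langle c F(f), u \rangle
\]
for all $u$. Thus $\phi_{X,M,Y} F(f) = c F(f)$, and we may cancel the epimorphism $F(f)$.

(c) By Lemma~\ref{lem:coend}, we may take $\Nak(\one) = \g$. By (b), the morphism \eqref{eq:SS-Radford} is then a composite of canonical isomorphisms, so it equals $\Rad_X$.
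\end{proof}

\begin{remark}
By Theorem~\ref{thm:comparison}(b) and Lemma~\ref{lem:twist}, the isomorphisms $\phi_{X,M,Y}$ are natural in all three variables, and iterating them gives canonical isomorphisms. This recovers the twisted $\cC$-bimodule structure of $\Nak$ in \cite[Theorem 5.9]{SS23}. By Theorem~\ref{thm:comparison}(c), the explicit formulas of \cite{SS23} in the braided and semisimple cases, and its notion of a spherical pivotal structure, apply unchanged to the isomorphism of Definition~\ref{def:Radford}.
\end{remark}

\end{document}
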